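\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\L{\mathbb{L}}
\def\Eb{\overline{\mathbb{E}}}
\def\Pb{\overline{\mathbb{P}}}
\def\Eh{\widehat{\mathbb{E}}}
\def\Fc{\mathcal{F}}
\def\Dc{\mathcal{D}}
\def\Kc{\mathcal{K}}
\def\Nc{\mathcal{N}}
\def\Pf{\mathfrak{P}}
\def\mf{\mathfrak{m}}
\def\drm{\mathrm{d}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
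\def\asf{\mathsf{a}}
\def\bsf{\mathsf{b}}
\def\ssf{\mathsf{s}}

\title{\bf Mutual Holding with common noise and holding limits: equilibria for every population size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cross--holding game of Djete and Touzi under common noise, keeping the holding limits of the original model. Without these limits, Bassou, Djete and Touzi showed that a mean field equilibrium forces the drift to be proportional to the common noise volatility. We show that, with the limits, the game can be solved without this restriction and without a mean field approximation, for bounded exogenous revenue coefficients and general concave utilities. For any number of firms, the open--loop Nash equilibria are exactly the profiles in which every firm acts as a price taker. Equilibria always exist under public randomization. In non--degenerate Markov models they exist in pure strategies as soon as holdings carry a suitable fee, however small. Along subsequences, the finite population equilibria converge to solutions of the mean field game, which therefore always exist. With one common factor and positive exposures, every mean field equilibrium network is nested.
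\end{abstract}

\section{Introduction}

Firms that own shares of one another pass their gains and losses along the ownership network. To assess the stability of such a system, one needs to know which network self--interested firms build when their revenues are exposed to the same shocks.

Djete \& Touzi \cite{DT} formulated this question as a game between $N$ firms. They solved its mean field version for holdings in $[0,1]$ and independent revenues, and left the common noise case open. Defaults were added by Djete, Guo \& Touzi \cite{DGT}, and graphon interactions by Cui, Deng \& Xiang \cite{CDX}, again without common noise. Bassou, Djete \& Touzi \cite{BDT} introduced the common noise but removed the holding limits. They found that an equilibrium can then exist only if the drift $b$ and the common noise volatility $\sigma^0$ satisfy $b=\lambda\sigma^0$ with the same $\lambda$ for all firms. They constructed equilibria for the mean--variance, logarithmic and power criteria under further equalities between the coefficients. For the finite population game, approximate equilibria are built in \cite{DT,CDX} without common noise, and exact ones are characterized by Bassou \cite{Bassou} for exponential utilities and Gaussian revenues.

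This paper treats common noise and holding limits together, for finite and infinite populations. We prove the following.
\begin{itemize}
\item For every $N$, a profile is a Nash equilibrium if and only if each firm's holdings satisfy the first order condition of a price taker (Theorem \ref{thm:char}).
\item For every $N$ and every horizon, an exact Nash equilibrium with public randomization exists. No relation between the coefficients is required (Theorem \ref{thm:exist}).
\item In non--degenerate Markov models, an exact equilibrium in pure strategies exists once holders pay issuers a fee of a specific form, which may be arbitrarily small (Theorem \ref{thm:pure}).
\item The mean field game always has a solution with public randomization. Every sequence of finite population equilibria has a subsequence converging to a solution, and every solution gives an $O(N^{-1/2})$--Nash equilibrium (Theorems \ref{thm:limit} and \ref{thm:converse}).
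\item With one common factor and positive exposures, each firm in a mean field equilibrium holds the firms whose Sharpe ratio exceeds its own hurdle rate. The network is therefore nested (Corollary \ref{cor:nested}).
\end{itemize}

Let us describe the mechanism. With revenues $P^i$ and holdings $\pi^{ij}\in[0,K]$, the equity values solve
\begin{equation}\label{eq:intro}
\drm X^i=\drm P^i+\frac1N\sum_{j\ne i}\pi^{ij}\drm X^j-\frac1N\sum_{j\ne i}\pi^{ji}\drm X^i,\qquad i=1,\dots,N.
\end{equation}
When firm $i$ replaces $\pi^{ij}$ by $\beta^j$, all equity values change. Nevertheless its new equity $\widetilde X^i$ satisfies the exact identity
$$
\drm\widetilde X^i-\drm X^i=\frac1N\sum_{j\ne i}w^j(\beta^j-\pi^{ij})\,\drm X^j,\qquad 0<w^j\le1,
$$
where the $X^j$ are the values \emph{before} the deviation. The feedback through the network rescales each trade and never changes its sign. The Nash property thus reduces to a forward--backward system for the marginal utilities. For one investor such systems appear in Horst et al.\ \cite{HHIRZ}, and related resolvent identities are used in PageRank optimization \cite{KNV}.

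Our system is fully coupled, and its forward volatility depends on the backward integrand through a game which may have several equilibria. We solve it in two ways. The first adapts the minimax argument of Hart \& Schmeidler \cite{HS}, which Campi, Cannerozzi \& Fischer \cite{CCF} applied to coarse correlated equilibria of mean field games. Here it produces Nash equilibria in which all firms see the same random signal, as is customary in stochastic games \cite{NR}. The passage to the mean field limit then follows the compactness approach of Lacker \cite{Lacker}.

The second way avoids randomization. Existence results for nonzero--sum differential games usually assume some continuity of an equilibrium selection for the instantaneous game, see e.g.\ \cite{HM}. We use instead a transcendence theorem of Ax \cite{Ax}: with our fee, the instantaneous game has finitely many solutions for \emph{every} value of its parameters. Those of nonzero index form a lower semicontinuous correspondence. Together with estimates for parabolic equations with measurable coefficients, this is enough for a fixed point argument.

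Our setting does not contain that of \cite{DT,BDT}. The revenue coefficients may depend on the firm's type and on the whole past of the noises, but they are bounded and do not depend on the equity values. Utilities are concave and finite on $\R$. Strategies are open--loop, whereas the mean field games of \cite{DT,BDT} use feedback holdings. Finally, we do not know whether randomization can be avoided in general when there is no fee. It can in the examples of Section \ref{sec:examples}.

\section{The finite population game of cross--holding}\label{sec:finite}

Fix a horizon $T>0$ and a holding limit $K>0$. Firm $i\ge1$ has a type $\xi^i$ in a Polish space $E$. The types are independent with prescribed laws, possibly Dirac masses. Revenues are driven by independent $d$--dimensional Brownian motions $W=(W^k)_{k\ge0}$:
$$
\drm P^i_t=b^i_t\,\drm t+\sigma^i_t\cdot\drm W^i_t+\sigma^{i,0}_t\cdot\drm W^0_t .
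$$
Firm $i$ has utility $U_i:=U(\xi^i,\cdot)$. We include the initial equity in the type, so that $X^i_0=0$. The following conditions hold throughout.

\begin{assumption}\label{ass:main}
{\rm(i)} $b^i,\sigma^i,\sigma^{i,0}$ are given predictable functionals of $(\xi,W)$, bounded uniformly in $i$.

{\rm(ii)} $U(e,\cdot)$ is concave and $C^2$ with $U'>0$. The maps $U,U'$ are continuous on $E\times\R$, and $|U|+U'+|U''|\le C\exp(C|x|)$.
\end{assumption}

A public signal is redrawn at each instant and seen by all firms before they choose their holdings. Since holdings affect volatilities, it is modeled by martingale measures, as in relaxed control \cite{EM}.

\begin{definition}
A \emph{basis} is a filtered probability space carrying $\Fc_0$--measurable types and
\begin{itemize}
\item a predictable probability kernel $\rho_t(\drm a)$ on a compact metric space $A$ of signals;
\item continuous $\R^d$--valued martingale measures $(M^k)_{k\ge0}$ on $[0,T]\times A$, whose scalar components are mutually orthogonal with the same intensity $\rho_t(\drm a)\drm t$.
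\end{itemize}
The Brownian motions are $W^k_t:=M^k([0,t]\times A)$. The basis is \emph{pure} if $A$ is a singleton.
\end{definition}

A pure basis is the usual setting without randomization. A \emph{field} is a map $\varphi_t(\omega,a)$ measurable for the product of the predictable and Borel $\sigma$--fields. We set $\Pb:=\P(\drm\omega)\rho_t(\drm a)\drm t$, denote the corresponding integral by $\Eb$, and write
$$
\int\varphi\,\drm t:=\iint\varphi_t(a)\rho_t(\drm a)\drm t,\qquad
\int\varphi\cdot\drm W^k:=\iint\varphi_t(a)\cdot M^k(\drm t,\drm a).
$$
A differential $\drm X=B\,\drm t+\sum_k\Sigma^k\cdot\drm W^k$ is identified with its coefficient fields, and $\varphi\,\drm X$ has coefficients $\varphi B,\varphi\Sigma^k$. With these conventions all formulas read as in the pure case.

Let $N\ge2$, and let $\Pi$ be the set of matrices in $[0,K]^{N\times N}$ with zero diagonal. A \emph{profile} is a $\Pi$--valued field $\pi$ on some basis. We allow firm $i$ to pay firm $j$ a fee at the rate $c(\pi^{ij})/N$, where
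\begin{equation}\label{eq:fee}
c(p):=\eta\,(e^{-p}-1+p),\qquad\eta\ge0 .
\end{equation}
The game \eqref{eq:intro} is the case $\eta=0$. A positive fee is needed only in Section \ref{sec:pure}. With $(e_k)$ the canonical basis of $\R^N$, the dynamics are
\begin{equation}\label{eq:dyn}
H(\pi)\,\drm X=\drm P+f(\pi)\,\drm t,
\end{equation}
$$
H(p):=I+\frac1N\sum_{k\ne l}p^{kl}(e_l-e_k)e_l^\top,\qquad f(p):=\frac1N\sum_{k\ne l}c(p^{kl})(e_l-e_k).
$$

\begin{definition}
A profile $\pi$ is an \emph{$\eps$--Nash equilibrium} if no firm $i$ can increase $\E[U_i(X^i_T)]$ by more than $\eps$ by replacing $(\pi^{ij})_{j\ne i}$ with other $[0,K]$--valued fields on the same basis. It is a \emph{Nash equilibrium} if this holds with $\eps=0$.
\end{definition}

\subsection{Nash equilibria and price taking}

\begin{lemma}\label{lem:G}
For any $p$ with nonnegative entries, $H(p)$ is invertible, and $G=G(p):=H(p)^{-1}$ is nonnegative with column sums $1$. If $p\in\Pi$ and $h^i:=\frac1N\sum_kp^{ki}$, then
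\begin{equation}\label{eq:G}
0\le G_{ij}-\frac{\delta_{ij}}{1+h^i}\le\frac KN\ \ \text{for all }i,j,\qquad 0<G_{ii}-G_{ij}\le1\ \ \text{for }j\ne i .
\end{equation}
\end{lemma}

\begin{proof}
Write $H=D-Q$ with $D=\mathrm{diag}(1+h^i)$ and $Q=p/N$. The column sums of $QD^{-1}$ are less than $1$, so $G=D^{-1}\sum_{n\ge0}(QD^{-1})^n\ge0$. The columns of $H$ sum to $1$, hence so do those of $G$. The identity $HG=I$ reads $(1+h^i)G_{ij}=\delta_{ij}+\frac1N\sum_kp^{ik}G_{kj}$, which gives the first estimate. For $j\ne i$, the identity $GH=I$ gives
$$
(1+h^j)G_{ij}=\frac1N\sum_kG_{ik}p^{kj}\le h^j\max_kG_{ik}.
$$
This maximum is positive, so it is attained only at $k=i$.
\end{proof}

Hence \eqref{eq:dyn} has the unique solution $\drm X^j=B^j\drm t+\sum_{k=0}^N\Sigma^{j,k}\cdot\drm W^k$, where
$$
B=G(\pi)\big(b+f(\pi)\big),\qquad\Sigma^{j,0}=\sum_{k=1}^NG_{jk}(\pi)\sigma^{k,0},\qquad\Sigma^{j,k}=G_{jk}(\pi)\sigma^k\quad(k\ge1).
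$$
The row sums of $G$ are at most $1+K$. For bounded $\eta$, the quantities $|B^j|$ and $\sum_k|\Sigma^{j,k}|^2$ are therefore bounded uniformly in $N$ and $\pi$. So are all exponential moments of $X^j_T$, and all moments of $U_j'(X^j_T)$. This gives the uniform integrability used in the limits below.

By the Riesz representation theorem, there are unique $Y^i,Z^{i,k}\in\L^2(\Pb)$ such that
\begin{equation}\label{eq:YZ}
\E\Big[U_i'(X^i_T)\!\int_0^T\!\!\varphi\,\drm t\Big]=\Eb[Y^i\varphi],\qquad
\E\Big[U_i'(X^i_T)\!\int_0^T\!\!\varphi\cdot\drm W^k\Big]=\Eb[Z^{i,k}\!\cdot\varphi]
\end{equation}
for all square integrable fields $\varphi$. The process $Y^i$ is a version of $\E[U_i'(X^i_T)|\Fc_t]$, so it is positive. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{k\ge0}\Eb\big[|Z^{i,k}|^2\big]\le\E\big[U_i'(X^i_T)^2\big].
\end{equation}
Define firm $i$'s prices of risk, and the risk--adjusted return it assigns to firm $j$, by
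$$
\lambda^{i,k}:=-Z^{i,k}/Y^i,\qquad R^{ij}:=B^j-\sum_{k=0}^N\lambda^{i,k}\cdot\Sigma^{j,k}.
$$
Then $\E[U_i'(X^i_T)\int_0^T\varphi\,\drm X^j]=\Eb[Y^i\varphi R^{ij}]$ for every bounded field $\varphi$.

\begin{theorem}\label{thm:char}
A profile $\pi$ is a Nash equilibrium if and only if, for all $i\ne j$,
\begin{equation}\label{eq:FOC}
(p-\pi^{ij})\big(R^{ij}-c'(\pi^{ij})\big)\le0\quad\text{for all }p\in[0,K],\quad\Pb\text{--a.e.}
\end{equation}
For $\eta=0$, this says that $\pi^{ij}=K$ on $\{R^{ij}>0\}$ and $\pi^{ij}=0$ on $\{R^{ij}<0\}$.
\end{theorem}

\begin{proof}
Let firm $i$ deviate to $(\beta^j)_{j\ne i}$, and mark the resulting objects with a tilde. Subtracting the two versions of \eqref{eq:dyn} gives $\widetilde H(\drm\widetilde X-\drm X)=(\widetilde f-f)\drm t-(\widetilde H-H)\drm X$. We multiply by the $i$--th row of $\widetilde G$ and obtain
\begin{equation}\label{eq:key}
\drm\widetilde X^i-\drm X^i=\frac1N\sum_{j\ne i}w^j\Big[(\beta^j-\pi^{ij})\drm X^j-\big(c(\beta^j)-c(\pi^{ij})\big)\drm t\Big],
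\end{equation}
where $w^j:=\widetilde G_{ii}-\widetilde G_{ij}\in(0,1]$ by Lemma \ref{lem:G}.

\smallskip\noindent{\bf(i)} Assume \eqref{eq:FOC}. Since $U_i$ is concave and $c$ is convex, the gain from the deviation is at most
$$
\E\big[U_i'(X^i_T)(\widetilde X^i_T-X^i_T)\big]\le\frac1N\sum_{j\ne i}\Eb\Big[Y^iw^j(\beta^j-\pi^{ij})\big(R^{ij}-c'(\pi^{ij})\big)\Big]\le0 .
$$
{\bf(ii)} Let $\pi$ be an equilibrium. Put $\beta^j:=K\1_{\{R^{ij}>c'(\pi^{ij})\}}$, and let $X^{i,\eps}$ be the equity of firm $i$ under the deviation $\pi^{ij}+\eps(\beta^j-\pi^{ij})$. By optimality and concavity, $\E[U_i'(X^{i,\eps}_T)(X^{i,\eps}_T-X^i_T)]\le0$. We insert \eqref{eq:key}, divide by $\eps$ and let $\eps\to0$:
$$
\sum_{j\ne i}\Eb\Big[Y^i(G_{ii}-G_{ij})(\beta^j-\pi^{ij})\big(R^{ij}-c'(\pi^{ij})\big)\Big]\le0 .
$$
Each integrand is nonnegative, hence zero. As $\beta^j$ maximizes the left side of \eqref{eq:FOC} over $p$, the condition follows.
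\end{proof}

\begin{remark}
Write $R^{ij}=B^j-\lambda^{i,0}\cdot\Sigma^{j,0}-\epsilon^{ij}$. The bounds on row and column sums show that $G$ has operator norm at most $\sqrt{1+K}$. Then \eqref{eq:bessel} gives $\sum_j\Eb[|Y^i\epsilon^{ij}|^2]\le C$, uniformly in $N$. In every finite equilibrium, firms are thus valued by their drift and common exposure up to square summable errors, as in the arbitrage pricing theory of Ross \cite{Ross}.
\end{remark}

\subsection{Existence of an equilibrium}

Fix a compact metric space $A$ and a countable dense $\Q$--subalgebra $\Dc$ of $C(A)$ containing $1$. To a basis with signal space $A$ we attach the variable
$$
\omega=\Big(\xi,\ \Lambda(g):=\int_0^\cdot g\,\drm t,\ M^k(g):=\int_0^\cdot g\,\drm W^k\ ;\ g\in\Dc,\ k\ge0\Big).
$$
It takes values in a Polish space $\Omega_A$, a countable product of copies of $E$ and of $C([0,T])$. Let $\Pf_A$ be the set of all its possible laws. An $A$--valued field $\chi$ on any basis \emph{induces} a law in $\Pf_A$, obtained by using $\chi$ as the signal, that is, by replacing $g$ with $g(\chi)$.

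A field on $\Omega_A$ is \emph{simple} if it is a finite sum of terms $\phi(\omega)\1_{(s,t]}\,g(a)$, with $\phi$ bounded, continuous and $\Fc_s$--measurable, and $g\in C(A)$. It is \emph{regular} if it is a finite sum of products of a simple field and a bounded predictable functional of $(\xi,W)$.

\begin{lemma}\label{lem:canon}
The set $\Pf_A$ is convex and weakly compact, and each $\P\in\Pf_A$ makes $\Omega_A$ a basis. The joint law of $\omega$ and of finitely many integrals of regular fields against $\drm t$ or $\drm W^k$ is an affine and continuous function of $\P\in\Pf_A$.
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{theorem}\label{thm:exist}
For every $N\ge2$ and $\eta\ge0$, the game has a Nash equilibrium.
\end{theorem}

\begin{proof}
Take $A=\Pi$ and $\pi_t(a):=a$, so that every $\P\in\Pf_\Pi$ defines a profile. Let $\mathcal T$ be the convex cone of matrix fields $\varphi$ with zero diagonal and
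$$
\varphi^{ij}=\varphi^{ij}_+(K-\pi^{ij})-\varphi^{ij}_-\pi^{ij},\qquad\varphi^{ij}_\pm\ge0\text{ simple},\quad i\ne j.
$$
Set
$$
\Gamma(\P,\varphi):=\sum_{i\ne j}\E^\P\Big[U_i'(X^i_T)\int_0^T\varphi^{ij}\big(\drm X^j-c'(\pi^{ij})\drm t\big)\Big].
$$
The coefficients of $X$ are regular fields. By Lemma \ref{lem:canon}, $\Gamma$ is affine and continuous in $\P$. It is linear in $\varphi$.

\smallskip\noindent{\bf1.} We claim that for each $\varphi\in\mathcal T$ there is $\P$ with $\Gamma(\P,\varphi)=0$. Choose a finite grid $(t_r)$ such that $\varphi=\varphi_r(\omega_{\cdot\wedge t_r},a)$ on $(t_r,t_{r+1}]$, with $\varphi_r$ continuous. For small $\eps>0$, the map $a\mapsto a+\eps\varphi_r(\omega_{\cdot\wedge t_r},a)$ sends $\Pi$ into itself. By Brouwer's theorem and measurable selection, there is a Borel map $\chi_r$ such that $a=\chi_r(\omega_{\cdot\wedge t_r})$ is a zero of $\varphi_r(\omega_{\cdot\wedge t_r},\cdot)$.

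On a pure basis, define $\chi$ forward in time: its values up to $t_r$ determine $\omega_{\cdot\wedge t_r}$, and we set $\chi:=\chi_r(\omega_{\cdot\wedge t_r})$ on $(t_r,t_{r+1}]$. Under the induced law, $\varphi=0$ $\Pb$--a.e. This proves the claim.

\smallskip\noindent{\bf2.} By Fan's minimax theorem \cite{Fan}, $\min_\P\sup_\varphi\Gamma=\sup_\varphi\min_\P\Gamma\le0$. For a minimizer $\P$ we get
$$
\Eb\big[\psi\,Y^i(p-\pi^{ij})(R^{ij}-c'(\pi^{ij}))\big]\le0
$$
for $i\ne j$, $p\in\{0,K\}$ and all simple $\psi\ge0$. Such $\psi$ are dense in the positive cone of $\L^2(\Pb)$. Hence \eqref{eq:FOC} holds, and Theorem \ref{thm:char} applies.
\end{proof}

\section{Equilibria in pure strategies}\label{sec:pure}

In this section $N$ is fixed, and the revenues follow a Markov factor model.

\begin{assumption}\label{ass:markov}
The types are deterministic. For some $\R^r$--valued process $F$, with $r\ge0$ and $F_0$ deterministic,
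$$
\drm(P^1,\dots,P^N,F)_t=\bsf_0(t,F_t)\,\drm t+\ssf_0(t,F_t)\,\drm\mathbf W_t,\qquad\mathbf W:=(W^0,\dots,W^N),
$$
where $\bsf_0,\ssf_0$ are bounded and Lipschitz, and $\ssf_0\ssf_0^\top$ is uniformly positive definite.
\end{assumption}

\begin{theorem}\label{thm:pure}
Let Assumption \ref{ass:markov} hold. For every $\eta>0$, there is a Nash equilibrium on a pure basis, of the form $\pi_t=\alpha(t,X_t,F_t)$ for a Borel map $\alpha$.
\end{theorem}

The state $S:=(X,F)$ has dimension $n:=N+r$ and dynamics
\begin{equation}\label{eq:S}
\drm S_t=\bsf(t,S_t,\pi_t)\,\drm t+\ssf(t,S_t,\pi_t)\,\drm\mathbf W_t,
\end{equation}
where $\bsf(\cdot,p):=\mathrm{diag}(G(p),I_r)\big(\bsf_0+(f(p),0)\big)$ and $\ssf(\cdot,p):=\mathrm{diag}(G(p),I_r)\,\ssf_0$. These maps are bounded and Lipschitz. The matrix $\asf:=\ssf\ssf^\top$ is uniformly positive definite, because $G^{-1}$ is bounded on $\Pi$. In Theorem \ref{thm:pure}, $S$ is a weak solution of \eqref{eq:S}.

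\subsection{The instantaneous game}

Suppose that $S_t=s$, $Y^i=y_i$ and $(Z^{i,k})_{k\le N}=\ssf^\top q_i$. Put $\theta:=(t,s,y,q)$, which ranges over $[0,T]\times\R^n\times(0,\infty)^N\times(\R^n)^N$. Then \eqref{eq:FOC} is the following condition on $p=\pi_t\in\Pi$:
\begin{equation}\label{eq:VI}
(x-p^{ij})\big(R^{ij}(\theta,p)-c'(p^{ij})\big)\le0\quad\text{for all }x\in[0,K],\ i\ne j,
\end{equation}
where
$$
R^{ij}(\theta,p):=\bsf_j(t,s,p)+\varrho^{ij}(\theta,p),\qquad\varrho^{ij}(\theta,p):=\frac{(\asf(t,s,p)q_i)_j}{y_i}.
$$
We use the following theorem of Ax \cite{Ax}: \emph{if $m\ge1$ and $z_1,\dots,z_m\in\C[[\tau]]$ have no constant term and are linearly independent over $\Q$, then $\C(z_1,\dots,z_m,e^{z_1},\dots,e^{z_m})$ has transcendence degree at least $m+1$ over $\C$.}

\begin{lemma}\label{lem:static}
Let $\eta>0$. For every $\theta$, \eqref{eq:VI} has finitely many solutions. There is a lower semicontinuous correspondence $\Nc$ such that each $\Nc(\theta)$ is a nonempty set of solutions.
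\end{lemma}

\begin{proof}
{\bf1.} Fix $\theta$ and a face of the cube $\Pi$. Let $J$ be the set of its free coordinates, the others being fixed at $0$ or $K$. A solution $p$ in the relative interior of this face satisfies
\begin{equation}\label{eq:face}
c'(p^{kl})=B^l+\varrho^{kl}(\theta,p)\ \ \text{for }(k,l)\in J,\qquad\text{where}\quad H(p)B=b+f(p).
\end{equation}
By \eqref{eq:fee} we have $c(x)=\eta x-c'(x)$, so $c(p^{kl})=\eta p^{kl}-\varrho^{kl}-B^l$ on $J$. Substituting in $f(p)$ and moving the terms in $B^l$ to the left gives
$$
H(p+\1_J)B=b+\frac1N\sum_{(k,l)\in J}(\eta p^{kl}-\varrho^{kl})(e_l-e_k)+\frac1N\sum_{(k,l)\notin J}c(p^{kl})(e_l-e_k).
$$
The last sum is constant on the face. Each $\varrho^{kl}$ is a rational function of $p$ whose denominator does not vanish on $\Pi$, and $H(p+\1_J)$ is invertible by Lemma \ref{lem:G}. We solve for $B$ and return to \eqref{eq:face}. Since $c'(x)=\eta(1-e^{-x})$, we find
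\begin{equation}\label{eq:exp}
\exp(-p^{kl})=Q^{kl}(p),\qquad(k,l)\in J,
\end{equation}
for rational functions $Q^{kl}$ of the free coordinates, whose denominators do not vanish on the closed face.

\smallskip\noindent{\bf2.} Suppose that there are infinitely many such $p$. They accumulate at a point of the closed face. In a small complex neighborhood of this point, \eqref{eq:exp} defines an analytic set which is not discrete. This set therefore contains a nonconstant holomorphic disc $\tau\mapsto p(\tau)$.

Among the functions $p^{kl}(0)-p^{kl}(\tau)$, $(k,l)\in J$, choose a basis $z_1,\dots,z_m$ of their span over $\Q$. Then $m\ge1$, and the field $\C(z_1,\dots,z_m)$ contains all coordinates of $p(\tau)$. By \eqref{eq:exp} it also contains $e^{z_1},\dots,e^{z_m}$. Its transcendence degree is at most $m$, which contradicts Ax's theorem. As $\Pi$ has finitely many faces, \eqref{eq:VI} has finitely many solutions.

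\smallskip\noindent{\bf3.} For $p\in\R^{N(N-1)}$, let $\bar p$ be its projection on $\Pi$, and let $\Phi_\theta(p)$ be the projection of $\bar p+R(\theta,\bar p)-c'(\bar p)$ on $\Pi$. The map $\Phi$ is jointly continuous and bounded, and the fixed points of $\Phi_\theta$ are the solutions of \eqref{eq:VI}. Each is isolated, so it has an index, namely the local Brouwer degree of $\mathrm{id}-\Phi_\theta$. The indices sum to $1$. Hence the set $\Nc(\theta)$ of solutions with nonzero index is nonempty.

Let $p\in\Nc(\theta)$, and take any closed ball around $p$ containing no other solution. For $\theta'$ near $\theta$, the degree of $\mathrm{id}-\Phi_{\theta'}$ on this ball is still nonzero. It is a finite sum of indices, so the ball meets $\Nc(\theta')$. This is lower semicontinuity.
\end{proof}

\subsection{Construction of the equilibrium}

Let $O:=(0,T)\times\R^n$, and let $\mf$ be a probability measure on $O$ with a positive continuous density. For a Lipschitz map $\alpha:O\to\Pi$, equation \eqref{eq:S} with $\pi_t=\alpha(t,S_t)$ has a unique strong solution. Put
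$$
u^\alpha_i(t,s):=\E\big[U_i'(X^i_T)\,\big|\,S_t=s\big].
$$
By \cite[Chapter 1]{Friedman} and It\^o's formula, $u_i^\alpha$ is a classical solution of the backward Kolmogorov equation in $O$. Consequently, for this profile,
\begin{equation}\label{eq:markovYZ}
Y^i_t=u^\alpha_i(t,S_t),\qquad(Z^{i,k}_t)_{k\le N}=\ssf(t,S_t,\pi_t)^\top\nabla u^\alpha_i(t,S_t).
\end{equation}
The next result, proved in Appendix \ref{app}, is uniform in the Lipschitz constant of $\alpha$.

\begin{lemma}\label{lem:compact}
The closure $\Kc$ of $\{(u^\alpha,\nabla u^\alpha):\alpha\text{ Lipschitz}\}$ for the convergence in $\mf$--measure is compact, and each $(u,q)\in\Kc$ has $u\in(0,\infty)^N$ a.e. If $\alpha_m,\alpha$ are Lipschitz and $u^{\alpha_m}\to u^\alpha$ pointwise, then $\nabla u^{\alpha_m}\to\nabla u^\alpha$ in measure.
\end{lemma}

We also need the selection theorem of Fryszkowski \cite{Fry}, in the form of Bressan \& Colombo \cite[Theorem 3]{BC}: \emph{a lower semicontinuous correspondence from a separable metric space to $\L^1$ of a nonatomic probability space, with nonempty closed decomposable values, has a continuous selection.} A set is decomposable if, whenever it contains $\alpha$ and $\alpha'$, it contains $\1_D\alpha+\1_{D^c}\alpha'$ for every measurable $D$.

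\begin{proof}[Proof of Theorem \ref{thm:pure}]
{\bf1.} For $(u,q)\in\Kc$, let
$$
\mathcal G(u,q):=\big\{\alpha\in\L^1(\mf;\Pi):\ \alpha(t,s)\in\Nc\big(t,s,u(t,s),q(t,s)\big)\text{ a.e.}\big\}.
$$
This set is closed and decomposable, and it is nonempty by measurable selection. Suppose that $(u_m,q_m)\to(u,q)$ a.e.\ and $\alpha\in\mathcal G(u,q)$. Choose $\alpha_m\in\mathcal G(u_m,q_m)$ pointwise nearest to $\alpha$. Then $\alpha_m\to\alpha$ a.e.\ by Lemma \ref{lem:static}, hence in $\L^1$. Arguing along subsequences, $\mathcal G$ is lower semicontinuous. Let $\Theta:\Kc\to\L^1(\mf;\Pi)$ be a continuous selection.

\smallskip\noindent{\bf2.} For $\delta>0$ and $\alpha\in\L^1(\mf;\Pi)$, let $\alpha^\delta$ be the mollification at scale $\delta$ of $\alpha$, extended by $0$ outside $O$. It is $\Pi$--valued, with a Lipschitz constant depending only on $\delta$. Consider the map
$$
\alpha\longmapsto\Theta\big(u^{\alpha^\delta},\nabla u^{\alpha^\delta}\big).
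$$
It is continuous, by the stability of Lipschitz SDEs and Lemma \ref{lem:compact}. It sends the closed convex set $\L^1(\mf;\Pi)$ into its compact subset $\Theta(\Kc)$. By Schauder's theorem it has a fixed point $\alpha_\delta$.

Write $\widehat\alpha_\delta:=(\alpha_\delta)^\delta$ and $u_\delta:=u^{\widehat\alpha_\delta}$. Along a sequence $\delta\to0$, we have $(u_\delta,\nabla u_\delta)\to(u,q)$ in $\Kc$. By continuity of $\Theta$, it follows that $\alpha_\delta\to\alpha:=\Theta(u,q)$ in $\L^1_{\rm loc}$. Since $\widehat\alpha_\delta-\alpha=(\alpha_\delta-\alpha)^\delta+(\alpha^\delta-\alpha)$, also $\widehat\alpha_\delta\to\alpha$ in measure. Fix Borel versions of $u,q,\alpha$.

\smallskip\noindent{\bf3.} Let $S^\delta$ solve \eqref{eq:S} with the feedback $\widehat\alpha_\delta$. By tightness and the Skorokhod representation, we may assume that $S^\delta$ and its driving noise $W^\delta$ converge a.s.\ to some $(S,W)$. Krylov's estimate \cite[Theorem 2.3.4]{Krylov} states that
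$$
\E\int_0^T|g(t,S^\delta_t)|\,\drm t\le C\|g\|_{\L^{n+1}(O)},
$$
with $C$ independent of $\delta$. It passes to the limit $S$. Together with tightness, it shows that the occupation measures of $S^\delta$ and $S$ are uniformly absolutely continuous with respect to $\mf$. By Lusin's theorem, we deduce that
\begin{equation}\label{eq:transfer}
g_\delta\to g\text{ in }\mf\text{--measure}\quad\Longrightarrow\quad g_\delta(t,S^\delta_t)\to g(t,S_t)\text{ in }\P\otimes\drm t\text{--measure}.
\end{equation}
Put $\pi_t:=\alpha(t,S_t)$ and use the filtration of $(S,W)$. By \eqref{eq:transfer}, the martingale problem for $(S^\delta,W^\delta)$ passes to the limit. Thus $W$ is a Brownian motion, and $S-S_0-\int\bsf\,\drm t-\int\ssf\,\drm\mathbf W$ is a martingale with zero bracket. So \eqref{eq:S} holds. In particular $F$ solves its own Lipschitz SDE, and the revenues have the prescribed coefficients.

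\smallskip\noindent{\bf4.} Write \eqref{eq:YZ} for the $\delta$--th system, with $Y^i,Z^i$ given by \eqref{eq:markovYZ} and $\varphi=\phi(S^\delta,W^\delta)\1_{(t_1,t_2]}$. Here $\phi$ is a bounded continuous function of the paths up to $t_1$. The integrands on the right are bounded in $\L^2$ by \eqref{eq:bessel} and the moment bounds. They converge in measure by \eqref{eq:transfer}, hence in $\L^1$. Such $\varphi$ span a dense subspace of $\L^2(\Pb)$, so in the limit
$$
Y^i_t=u_i(t,S_t),\qquad(Z^{i,k}_t)_{k\le N}=\ssf(t,S_t,\pi_t)^\top q_i(t,S_t).
$$
Finally $\alpha\in\mathcal G(u,q)$, and $(t,S_t)$ spends no time in Lebesgue null sets. Hence \eqref{eq:FOC} holds, and $\pi$ is a Nash equilibrium by Theorem \ref{thm:char}.
\end{proof}

\begin{remark}
For any profile, removing the fee changes $X^i_T$ by at most $(1+K)Tc(K)$. For $\eta\le1$, the pure profile of Theorem \ref{thm:pure} is therefore a $C\eta$--Nash equilibrium of the game \eqref{eq:intro}, with $C$ independent of $N$.
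\end{remark}

\section{The mean field game of cross--holding}\label{sec:mfg}

From now on the population is symmetric. The mean field game has no fee.

\begin{assumption}\label{ass:sym}
The types are i.i.d., and $(b^i,\sigma^i,\sigma^{i,0})$ is the same functional of $(\xi^i,W^i,W^0)$ for all $i$.
\end{assumption}

We represent the population by an infinite exchangeable sequence of firms, as in Kurtz \& Xiong \cite{KX}. The conditional expectation over an independent copy used in \cite{BDT} becomes the average
$$
\Eh_j[\psi^j]:=\lim_{n\to\infty}\frac1n\sum_{j\le n}\psi^j .
$$
Write $v^i:=(b^i,\sigma^{i,0})$.

\begin{definition}\label{def:mfg}
A \emph{mean field profile} consists of a basis, fields $\pi^{ij}\in[0,K]$ with $\pi^{ii}=0$, and uniformly bounded fields $V^i=(B^i,\Sigma^{i,0})\in\R^{1+d}$, $i,j\ge1$, such that:
\begin{itemize}
\item[(a)] the law of $(\pi^{ij},V^i)_{i,j}$ under $\Pb/T$ is invariant under finite permutations of the firms;
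\item[(b)] $(1+h^i)V^i=v^i+\Eh_j[\pi^{ij}V^j]$, $\Pb$--a.e., where $h^i:=\Eh_j[\pi^{ji}]$;
\item[(c)] the law of $(W^0,(\xi^i,W^i,X^i)_i)$ is invariant under finite permutations of the firms, where
\begin{equation}\label{eq:Xmf}
\drm X^i=B^i\drm t+\Sigma^{i,0}\cdot\drm W^0+\frac{\sigma^i}{1+h^i}\cdot\drm W^i .
\end{equation}
\end{itemize}
A \emph{deviation} of firm $i$ is a sequence of $[0,K]$--valued fields $\beta^j$ for which $\Eh_j[\beta^jV^j]$ exists a.e. It yields the equity
\begin{equation}\label{eq:devmf}
\drm X^{i,\beta}=\drm P^i+\Eh_j[\beta^jB^j]\,\drm t+\Eh_j[\beta^j\Sigma^{j,0}]\cdot\drm W^0-\Eh_j[\pi^{ji}]\,\drm X^{i,\beta}.
\end{equation}
The profile is a \emph{mean field equilibrium} if $\E[U_i(X^{i,\beta}_T)]\le\E[U_i(X^i_T)]$ for all $i$ and $\beta$.
\end{definition}

The averages in (b) exist by de Finetti's theorem. By the same theorem, $\mu:=\Eh_j[\delta_{X^j}]$ is the conditional law of each $X^i$ given $(W^0,\mu)$. Equation \eqref{eq:devmf} is the controlled equation of \cite{BDT}, and (b) says that $X^{i,\beta}=X^i$ when $\beta^j=\pi^{ij}$.

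Define $Y^i,Z^{i,k}$ by \eqref{eq:YZ}, and set $\lambda^i:=-Z^{i,0}/Y^i$. For $V=(B,\Sigma)$ and $p\in[0,K]$, put
$$
r^i(V):=B-\lambda^i\cdot\Sigma,\qquad\ell^i(p,V):=\max_{x\in[0,K]}(x-p)\,r^i(V)\ge0 .
$$

\begin{theorem}\label{thm:mfchar}
For a mean field profile, the following are equivalent:
\begin{itemize}
\item[\rm(i)] it is an equilibrium;
\item[\rm(ii)] $\Eh_j[\ell^i(\pi^{ij},V^j)]=0$, $\Pb$--a.e., for all $i$;
\item[\rm(iii)] for all $i\ne j$, $\Pb$--a.e.,
$$
\pi^{ij}=K\ \text{ on }\{B^j>\lambda^i\cdot\Sigma^{j,0}\},\qquad\pi^{ij}=0\ \text{ on }\{B^j<\lambda^i\cdot\Sigma^{j,0}\}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
The sequence $(\pi^{ij},V^j)_{j\ne i}$ is bounded and exchangeable. By de Finetti's theorem, its empirical measures converge weakly to a random measure $\nu^i$, and every term lies in the support of $\nu^i$, $\Pb$--a.e. Also, for every deviation,
\begin{equation}\label{eq:gain}
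\E\big[U_i'(X^i_T)(X^{i,\beta}_T-X^i_T)\big]=\Eb\Big[\frac{Y^i}{1+h^i}\,\Eh_j\big[(\beta^j-\pi^{ij})r^i(V^j)\big]\Big].
\end{equation}

(i)$\Rightarrow$(ii). Differentiating the criterion along $\pi^{ij}+\eps(\beta^j-\pi^{ij})$ shows that \eqref{eq:gain} is nonpositive. Take $\beta^j:=K\min\{1,m\,r^i(V^j)^+\}$. This is a deviation, because it is a continuous function of $V^j$. The inner average in \eqref{eq:gain} is an integral against $\nu^i$. As $m\to\infty$ it tends to $\int\ell^i\drm\nu^i=\Eh_j[\ell^i(\pi^{ij},V^j)]\ge0$. Dominated convergence gives (ii).

(ii)$\Rightarrow$(iii). The function $\ell^i$ is continuous and nonnegative, with $\int\ell^i\drm\nu^i=0$. It vanishes on the support of $\nu^i$, hence at each $(\pi^{ij},V^j)$.

(iii)$\Rightarrow$(i). The right side of \eqref{eq:gain} is nonpositive, and $U_i$ is concave.
\end{proof}

\begin{corollary}\label{cor:nested}
In every mean field equilibrium, the following hold $\Pb$--a.e.

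{\rm(i)} Let $d=1$ and $\sigma^{i,0}>0$. Then $\Sigma^{j,0}>0$. With the Sharpe ratios $s^j:=B^j/\Sigma^{j,0}$, we have $\pi^{ij}=K$ if $s^j>\lambda^i$, and $\pi^{ij}=0$ if $s^j<\lambda^i$. In particular, for distinct $i,j,k$,
$$
\lambda^i<\lambda^k\ \Longrightarrow\ \pi^{ij}\ge\pi^{kj},\qquad s^j>s^k\ \Longrightarrow\ \pi^{ij}\ge\pi^{ik}\ \text{ and }\ h^j\ge h^k .
$$

{\rm(ii)} On the set where $0<\pi^{ij}<K$ for all $j\ne i$, we have $b^j=\lambda^i\cdot\sigma^{j,0}$ for all $j\ne i$.
\end{corollary}

\begin{proof}
(i) Let $\psi^j:=(\Sigma^{j,0})^-$. By (b), $(1+h^1)\psi^1\le\Eh_j[\pi^{1j}\psi^j]$. By (a), the right side has integral $\Eb[\pi^{12}\psi^2]=\Eb[h^1\psi^1]$. Hence $\psi^j=0$ for all $j$, and (b) gives $\Sigma^{j,0}\ge\sigma^{j,0}/(1+K)$. The rest follows from Theorem \ref{thm:mfchar}(iii).

(ii) On this set $r^i(V^j)=0$ for all $j\ne i$. Apply the linear form $r^i$ to equation (b) for firm $j$.
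\end{proof}

Part (ii) recovers the drift restriction of \cite{BDT} whenever some firm is unconstrained. In general, the single price of risk of \cite{BDT} is replaced by the firm--specific hurdle rates $\lambda^i$.

\section{The large population limit}

Assumption \ref{ass:sym} is in force, and constants do not depend on $N$. We use the variance bound for sampling without replacement. If $(\psi^j)_{j\le N}$ are uniformly bounded fields and $(\psi^j)_{j\ne i}$ is exchangeable, then
\begin{equation}\label{eq:sampling}
\Eb\Big[\Big|\frac1k\sum_{j\le k}\psi^j-\frac1N\sum_{j\le N}\psi^j\Big|^2\Big]\le\frac Ck,\qquad i\le k\le N.
\end{equation}
The same holds for $N=\infty$, with $\Eh_j[\psi^j]$ as the second average.

\begin{theorem}\label{thm:limit}
A mean field equilibrium exists. More precisely, let $\pi^N$ be any Nash equilibria of the $N$--firm games with fees $\eta_N\to0$, and relabel the $N$ firms by an independent uniform permutation. There are a subsequence and a mean field equilibrium such that, for every $k$, the law of $(W^0,(\xi^i,W^i,X^i)_{i\le k})$ and the law of $(\pi^{ij})_{i,j\le k}$ under $\Pb/T$ converge to their mean field counterparts.
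\end{theorem}

\begin{proof}
By Theorem \ref{thm:exist}, it suffices to prove the second statement. The relabelled profile, with the permutation known at time $0$, is again a Nash equilibrium.

\smallskip\noindent{\bf1.} In the $N$--firm game, put $h^i:=\frac1N\sum_j\pi^{ji}$ and $V^i:=(B^i,\Sigma^{i,0})$. Extend the array $\chi^N:=(\pi^{ij},h^i,V^i)$ by zeros for indices larger than $N$. It takes values in a countable product $A$ of compact sets which does not depend on $N$. Let $\P^N\in\Pf_A$ be the induced law. By Lemma \ref{lem:canon}, $\P^N\to\P$ along a subsequence.

On $\Omega_A$, let $\pi^{ij},h^i,V^i$ be the coordinates of the signal, and define $X^i$ by \eqref{eq:Xmf}. Its coefficients are regular fields. Under $\P^N$, it differs from the true equity of firm $i$ by a martingale whose bracket is at most $C/N$, by \eqref{eq:G}. Lemma \ref{lem:canon} now gives the stated convergence of laws. Properties (a) and (c) under $\P$ follow from the symmetry of the relabelled profiles.

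\smallskip\noindent{\bf2.} Under $\P^N$, equation \eqref{eq:dyn} gives $(1+h^i)V^i=v^i+\frac1N\sum_j\pi^{ij}V^j+(f_i(\pi),0)$. By \eqref{eq:sampling}, for $i\le k\le N$,
$$
\Eb^N\Big[\Big|h^i-\frac1k\sum_{j\le k}\pi^{ji}\Big|^2+\Big|(1+h^i)V^i-v^i-\frac1k\sum_{j\le k}\pi^{ij}V^j\Big|^2\Big]\le\frac Ck+C\eta_N^2 .
$$
The integrand is regular. Letting $N\to\infty$ and then $k\to\infty$ gives (b). So $\P$ defines a mean field profile.

\smallskip\noindent{\bf3.} Let $i\ne j$, $p\in\{0,K\}$, and let $\psi\ge0$ be simple. By \eqref{eq:FOC} and Step 1,
$$
\E^{\P^N}\Big[U_i'(X^i_T)\int_0^T\psi\,(p-\pi^{ij})\,\drm X^j\Big]\le o(1).
$$
By Lemma \ref{lem:canon}, the same expectation under $\P$ is nonpositive. As $\psi$ is arbitrary,
$$
(p-\pi^{ij})\Big(Y^ir^i(V^j)+\frac{Z^{i,j}\cdot\sigma^j}{1+h^j}\Big)\le0,\qquad\text{so that}\qquad Y^i\ell^i(\pi^{ij},V^j)\le C|Z^{i,j}|,\quad\Pb\text{--a.e.}
$$
By \eqref{eq:bessel}, $Z^{i,j}\to0$ a.e.\ as $j\to\infty$. Hence condition (ii) of Theorem \ref{thm:mfchar} holds.
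\end{proof}

\begin{theorem}\label{thm:converse}
For any mean field equilibrium, $(\pi^{ij})_{i,j\le N}$ is a $CN^{-1/2}$--Nash equilibrium of the $N$--firm game without fee.
\end{theorem}

\begin{proof}
Mark the objects of the $N$--firm game with a superscript $N$. By \eqref{eq:dyn} and (b), $V^{j,N}-V^j=\sum_{k\le N}G_{jk}\zeta^k$, where
$$
\zeta^k:=(h^k-h^{k,N})V^k+\frac1N\sum_{l\le N}\pi^{kl}V^l-\Eh_l[\pi^{kl}V^l].
$$
By \eqref{eq:sampling}, $h^k-h^{k,N}$ and $\zeta^k$ have $\L^2(\Pb)$--norm at most $CN^{-1/2}$. By \eqref{eq:G}, the same bound holds for the vector of all coefficients of $\drm X^{j,N}-\drm X^j$. The growth condition on $U''$ and H\"older's inequality then give $\|U_i'(X^{i,N}_T)-U_i'(X^i_T)\|_{\L^{4/3}}\le CN^{-1/2}$.

By concavity and \eqref{eq:key}, the gain of firm $i$ from a deviation $\beta$ is at most
\begin{align*}
&\frac1N\sum_{j\ne i}\E\Big[U_i'(X^{i,N}_T)\int_0^Tw^j(\beta^j-\pi^{ij})\,\drm X^{j,N}\Big]\\
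&\qquad\le\frac C{\sqrt N}+\frac1N\sum_{j\ne i}\Eb\Big[w^j(\beta^j-\pi^{ij})\Big(Y^ir^i(V^j)+\frac{Z^{i,j}\cdot\sigma^j}{1+h^j}\Big)\Big].
\end{align*}
The terms in $r^i$ are nonpositive by Theorem \ref{thm:mfchar}(iii). The remaining terms sum to at most $\frac CN\sum_{j\le N}\Eb|Z^{i,j}|\le CN^{-1/2}$, by \eqref{eq:bessel}.
\end{proof}

\section{Examples without fee or randomization}\label{sec:examples}

We take $\eta=0$ and $d=1$, and keep Assumption \ref{ass:sym}.

\subsection{The exponential utility case}

\begin{proposition}
Let $U_i(x)=-\exp(-\gamma(\xi^i)x)$ with $\gamma$ positive, bounded and continuous. Let the coefficients of firm $i$ depend only on $\xi^i$. Then each $N$--firm game, and the mean field game, has an equilibrium on a pure basis with holdings constant in time.
\end{proposition}

\begin{proof}
Let $\pi$ be a function of the types only. Given the types, $X^i$ is a Brownian motion with drift, so $\lambda^{i,k}=\gamma(\xi^i)\Sigma^{i,k}$. Condition \eqref{eq:FOC} is then a variational inequality for a continuous map on $\Pi$. It has a solution by Brouwer's theorem, which can be chosen measurable in the types.

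For these equilibria, the laws $\P^N$ in the proof of Theorem \ref{thm:limit} are carried by the closed set of those $\omega$ for which some $a\in A$ satisfies $\Lambda_t(g)=t\,g(a)$ for all $t,g$. The limit law is carried by the same set. Thus $\rho_t$ is a Dirac mass independent of $t$, and the signal space can be discarded.
\end{proof}

\begin{example}
Let $K=1$, let $\xi^i$ be uniform on $[0,1]$, and take
$$
b^i=1+\tfrac32(\xi^i)^2,\qquad\sigma^i=\sigma^{i,0}=1,\qquad\gamma(\xi^i)=2-\xi^i .
$$
The ratio $b^i/\sigma^{i,0}$ varies across firms, so the drift restriction of \cite{BDT} fails. We claim that
$$
\pi^{ij}=\1_{\{\xi^i+\xi^j>1\}}\quad(i\ne j),\qquad B^i=1+\xi^i,\qquad\Sigma^{i,0}=1
$$
is a mean field equilibrium. Indeed $h^i=\xi^i$ and $\Eh_j[\pi^{ij}V^j]=(2\xi^i-\frac12(\xi^i)^2,\xi^i)$, which gives (b). Moreover $\lambda^i=2-\xi^i$ and $s^j=1+\xi^j$, so condition (iii) of Theorem \ref{thm:mfchar} holds.

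This network has a core and a periphery. Firms with $\xi^i>\frac12$ all hold one another, while the others are linked only to the core. The idiosyncratic volatility of firm $i$ is divided by $1+\xi^i$, and its common exposure is unchanged. The core firms therefore become the least volatile, and also the most strongly correlated with one another.
\end{example}

\subsection{The case without common noise}

\begin{proposition}
Let $\sigma^{i,0}=0$, let $\nu_t$ be the law of $b^1_t$ given $W^0$, and let $\kappa_t$ be the unique solution of
$$
\kappa=\frac K{1+K}\int(x+\kappa)^+\nu_t(\drm x).
$$
If $b^1+\kappa\ne0$ a.e., then every mean field equilibrium satisfies $\pi^{ij}=K\1_{\{b^j+\kappa>0\}}$ for $i\ne j$, and the whole sequence converges in Theorem \ref{thm:limit}.
\end{proposition}

\begin{proof}
The equation for $\kappa$ is a contraction. The argument of Corollary \ref{cor:nested}(i), applied to $\pm\Sigma^{j,0}$, gives $\Sigma^{j,0}=0$. By Theorem \ref{thm:mfchar}(iii), $\Eh_j[\pi^{ij}B^j]=K\Eh_j[(B^j)^+]=:\kappa'$ does not depend on $i$, and $h^j=K$ on $\{B^j>0\}$. By (b), $B^j$ has the sign of $b^j+\kappa'$, and $(B^j)^+=(b^j+\kappa')^+/(1+K)$. The empirical measures of the $b^j_t$ converge to $\nu_t$, so averaging gives $\kappa'=\kappa$. This determines the holdings and the limit laws.
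\end{proof}

For $K=1$ this is the bang--bang rule found in \cite{DT}. For exogenous revenues satisfying the above condition, it is thus the limit of \emph{all} Nash equilibria of the finite population games.

\appendix
\section{Appendix: proofs of the compactness lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:canon}]
A law on $\Omega_A$ belongs to $\Pf_A$ if and only if:
\begin{itemize}
\item the types have the prescribed law;
\item a.s., $g\mapsto\Lambda(g)$ is $\Q$--linear, $\Lambda_0(g)=0$, $\Lambda_t(1)=t$, and $\Lambda(g)$ is nondecreasing for $g\ge0$;
\item $M^k(g)$ and $M^k(g)M^l(g')^\top-\delta_{kl}\Lambda(gg')I_d$ are martingales starting from $0$ in the canonical filtration.
\end{itemize}
Necessity is clear. Conversely, these conditions make $\Lambda(g)$ Lipschitz with constant $\|g\|_\infty$. Its left derivatives define a predictable kernel $\rho$, by the Riesz theorem on $C(A)$. Each $M^k$ then extends by isometry to a martingale measure with intensity $\rho_t(\drm a)\drm t$.

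The three conditions are stable under mixtures. The Burkholder--Davis--Gundy inequality gives $\E|M^k_t(g)-M^k_s(g)|^4\le C\|g\|_\infty^4|t-s|^2$. This yields tightness. It also gives the uniform integrability which makes the conditions closed under weak convergence.

The law of $(\xi,W)$ is the same under all $\P\in\Pf_A$. A bounded predictable functional of $(\xi,W)$ can therefore be approximated in $\L^2(\Pb)$, uniformly in $\P$, by step processes whose values are bounded continuous functions of $(\xi,W)$. Hence every regular field is a limit in $\L^2(\Pb)$, uniformly in $\P$, of simple fields with all $g\in\Dc$. The integrals of such fields are continuous functions on $\Omega_A$. By Doob's inequality they approximate the integrals of the regular field in $\L^2$, uniformly in time and in $\P$. The last statement follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
We use two interior estimates. Let $v$ be a classical solution of $\partial_tv+\mathrm{tr}(aD^2v)=0$ in an open set $D$, with $|v|\le1$ and $a$ bounded and uniformly positive definite. Let $D'\subset D$ be compact. With constants depending only on $D,D'$ and the ellipticity bounds:
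\begin{itemize}
\item $v$ is H\"older continuous on $D'$ (Krylov \& Safonov \cite{KS});
\item there are $C,\epsilon,r_0>0$ such that, for all $L>0$ and all $(t,z)\in D'$ outside a set of measure at most $CL^{-\epsilon}$,
\begin{equation}\label{eq:W2eps}
|v(t,z+y)-v(t,z)-\nabla v(t,z)\cdot y|\le L|y|^2\quad\text{for }|y|\le r_0 .
\end{equation}
\end{itemize}
The second is the parabolic $W^{2,\epsilon}$ estimate of Wang \cite{Wang}. In this form it follows from Daniel \cite[Proposition 3.1]{Daniel}, applied to $\pm v$ after time reversal, scaling and covering.

The coefficients of \eqref{eq:S} are bounded, and $U_i'$ is positive and continuous with at most exponential growth. So $u^\alpha_i$ is locally bounded above and away from zero, uniformly in $\alpha$. To remove the drift from the Kolmogorov equation, add a variable $w\in\R$ and set $v^\alpha(t,s,w):=e^{w-\Upsilon t}u^\alpha_i(t,s)$. Then
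$$
\partial_tv^\alpha+\tfrac12\mathrm{tr}(\asf D_s^2v^\alpha)+\bsf\cdot\nabla_s\partial_wv^\alpha+\Upsilon\,\partial_{ww}v^\alpha=0 .
$$
For a large constant $\Upsilon$, this equation is uniformly parabolic, with bounds independent of $\alpha$. By the first estimate, the family $(u^\alpha)$ is relatively compact for the locally uniform convergence on $O$.

Now apply \eqref{eq:W2eps} to $v^\alpha$ and $v^{\alpha'}$ on a set $D$ which is relatively compact in $O\times\R$. Outside a subset of $D'$ of measure at most $CL^{-\epsilon}$,
$$
|\nabla v^\alpha-\nabla v^{\alpha'}|\le\frac2r\sup_D|v^\alpha-v^{\alpha'}|+2Lr\qquad\text{for all }0<r\le r_0 .
$$
Choose first $L$ large and then $r$ small. It follows that $\nabla u^{\alpha_m}-\nabla u^{\alpha_m'}\to0$ in measure whenever $u^{\alpha_m}-u^{\alpha_m'}\to0$ locally uniformly. In particular, a locally uniformly convergent sequence has gradients which are Cauchy in measure. This proves the compactness of $\Kc$. It also proves the last statement, since pointwise convergence of an equicontinuous sequence is locally uniform.
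\end{proof}

\end{document}
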